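\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Critical spaces without continuity on the trace space]{Parabolic Evolution Equations in Critical Spaces without Continuity on the Trace Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
The local well-posedness theorem of Pr\"uss and Wilke \cite[Theorem 1.2]{PW} admits critical lower order terms, but it needs a principal part which is Lipschitz continuous on the trace space. We remove this restriction, cover fully nonlinear equations, and show that the resulting growth conditions and the space of initial values are optimal. Section 1 contains the statements, and Sections 2 and 3 the proofs. In Section 4 we treat reaction-diffusion systems at a weight which is critical for the principal part.

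\section{The Extension}
Consider Banach spaces $X_1\hookrightarrow X_0$, the embedding being dense, with norms $|x|_0\le|x|_1$. Fix $\theta\in(0,1)$; this number plays the role of $\mu-1/p$ in \cite{PW}. For a set $D\subset X_1$ and a map $N:D\to X_0$ we study
\begin{equation}\label{P}
\dot u+N(u)=0,\quad t>0,\qquad u(0)=u_1.
\end{equation}
Let $K(t,x)=\inf_{y\in X_1}(|x-y|_0+t|y|_1)$, and let $X_{\alpha,p}=(X_0,X_1)_{\alpha,p}$ have the norm $|x|_{\alpha,p}=|t^{-\alpha}K(t,x)|_{L_p(\RR_+,dt/t)}$. The initial values are taken from
$$X_\theta^\circ=\{x\in X_0:\ K(t,x)=o(t^\theta)\text{ as }t\to0\},$$
normed by $|\cdot|_{\theta,\infty}$. This space contains $X_{\alpha,p}$ for all $\alpha\ge\theta$, $p<\infty$. We write
$$\|x\|_\tau=|x|_1+\tau^{-1}|x|_0,\qquad g_u(t)=|\dot u(t)|_0+|u(t)|_1 .$$
The space $\EE^p_\mu(J)=H^1_{p,\mu}(J;X_0)\cap L_{p,\mu}(J;X_1)$ is normed by $|t^{1-\mu}g_u|_{L_p(J)}$. We omit $\mu$ if $\mu=1$, and a left subscript $0$ indicates zero initial value. A \emph{solution} of \eqref{P} is a function $u\in\EE^1(0,T)$ with $u(0)=u_1$ such that $u(t)\in D$ and $\dot u(t)+N(u(t))=0$ for almost all $t$.

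Fix any $p_0\in(1,\infty)$. We write $B\in\MR(M,\tau)$ if $B:X_1\to X_0$ is linear, $|Bx|_0\le M\|x\|_\tau$, and
$\partial_t+B:{}_0\EE^{p_0}(0,\tau)\to L_{p_0}((0,\tau);X_0)$
has an inverse of norm at most $M$. For $a\in X_0$ we introduce the \emph{cells}
$$Q_\tau(a,\delta)=\{x\in X_1:\ |x-a|_0+\tau|x|_1<\delta\tau^\theta\}.$$
Our only assumption on $N$ is that it is almost affine on small cells.

\medskip\noindent
{\bf (N)} There is $M\ge1$ such that for each $\eps>0$ there is $\delta>0$ with the following property. If $0<\tau\le\delta$, $a\in X_0$ and $D\cap Q_\tau(a,\delta)\ne\emptyset$, then some $B\in\MR(M,\tau)$ satisfies
$$|N(x)-N(y)-B(x-y)|_0\le\eps\|x-y\|_\tau,\qquad x,y\in D\cap Q_\tau(a,\delta).$$

\noindent
An initial value need not belong to $D$. It is required to lie in one of the sets
$$D_r=\{a\in X^\circ_\theta:\ Q_\tau(a,r)\subset D\text{ for all }0<\tau\le r\},\qquad r>0.$$
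This is no restriction if $D=X_1$. Finally, the uniqueness class $\cS(0,T)$ consists of all $u\in\bigcup_{q>1}\EE^q(0,T)$ such that $\int_Jg_u\,dt=o(|J|^\theta)$ as $|J|\to0$, uniformly over the intervals $J\subset(0,T)$.

\begin{remark}\label{rem}\mbox{}
\begin{enumerate}
\item If $\mu=\theta+1/p\le1$, then $\EE^p_\mu(0,T)\subset\cS(0,T)$. Indeed, H\"older's inequality gives $\int_Jg_u\le C|J|^\theta|t^{1-\mu}g_u|_{L_p(J)}$, and $g_u\in L_q$ for $q<1/(1-\theta)$. Likewise $u\in\cS(0,T)$ if $g_u$ is continuous on $(0,T]$ and $g_u(t)=o(t^{\theta-1})$.
\item Cells are open in $X_1$, and $Q_t(a,\delta)\subset Q_\tau(a,\delta\tau/t)$ for $t\le\tau$.
\item In {\bf (N)} one may decrease $\delta$. By Lemma \ref{L1} below, the condition does not depend on $p_0$.
\end{enumerate}
\end{remark}

\begin{theorem}\label{main}
Assume {\bf (N)}, and let $r>0$ and $u_0\in D_r$. Then there are $T,\eta>0$ such that the following holds with $\cU=\{u_1\in D_r:|u_1-u_0|_{\theta,\infty}\le\eta\}$.
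\begin{enumerate}
\item[(a)] For each $u_1\in\cU$, problem \eqref{P} has a solution
$$u(\cdot,u_1)\in C^1((0,T];X_0)\cap C((0,T];X_1)$$
with values in $D$ for $t>0$ and $g_u(t)=o(t^{\theta-1})$. The map $u_1\mapsto u(\cdot,u_1)$ is continuous from $\cU$ to $C([0,T];X^\circ_\theta)$.
\item[(b)] If $\alpha\in[\theta,1)$, $p\in[1,\infty)$ and $\mu=\alpha+1/p$, this map is also continuous from $\cU\cap X_{\alpha,p}$, with the norm of $X_{\alpha,p}$, to $\EE^p_\mu(0,T)\cap C([0,T];X_{\alpha,p})$.
\item[(c)] For each $T'\le T$ the solution is unique in $\cS(0,T')$, hence in every space $\EE^p_\mu(0,T')$ with $\mu=\theta+1/p\le1$.
\end{enumerate}
\end{theorem}

For quasilinear equations, $N(x)=A(x)x-F(x)$, there are simple sufficient conditions. Put
$$[x]_\beta=|x|_0^{1-\beta}|x|_1^\beta,\qquad \Gamma(x,y)=1+|x|_1+|y|_1,$$
and assume the following for all $x,y\in D$.

\medskip\noindent
{\bf (A1)} $A:D\to\cB(X_1,X_0)$ is bounded and $|A(x)-A(y)|\le L[x-y]_\theta$.

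\medskip\noindent
{\bf (A2)} There are $\beta_1,\dots,\beta_m\in[0,1)$ such that
$$|F(x)-F(y)|_0\le L\sum_{j=1}^m\Gamma(x,y)^{(1-\beta_j)/(1-\theta)}[x-y]_{\beta_j}.$$

\noindent
{\bf (A3)} There are $M,c>0$ with $A(x)\in\MR(M,\tau)$ whenever $\tau^{1-\theta}(1+|x|_1)\le c$.

\medskip\noindent
One more condition is needed only for Lipschitz dependence.

\medskip\noindent
{\bf (A4)} For some norm $|\cdot|_Y\le L[\,\cdot\,]_\theta$ on $X_1$ and each $\eps>0$,
$$\Gamma(x,y)|A(x)-A(y)|+|F(x)-F(y)|_0\le\eps|x-y|_1+C_\eps\Gamma(x,y)|x-y|_Y.$$

\begin{corollary}\label{cor}
Conditions {\bf (A1)--(A3)} imply {\bf (N)}, so that Theorem \ref{main} applies. Suppose in addition that {\bf (A4)} holds, $\mu=\theta+1/p\le1$ and $u_0\in X_{\theta,p}$. Then, after decreasing $T$,
$$|u(\cdot,u_1)-u(\cdot,u_2)|_{\EE^p_\mu(0,T)}\le C\big(|z|_{\EE^p_\mu(0,T)}+\operatorname*{ess\,sup}_{t}|z(t)|_Y\big)$$
for all $u_1,u_2\in D_r$ close to $u_0$ in $X_{\theta,p}$ and all $z\in\EE^p_\mu(0,T)$ with $z(0)=u_1-u_2$. For $Y=X_{\theta,p}$ this is Lipschitz dependence in $X_{\theta,p}$.
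\end{corollary}

Corollary \ref{cor} contains \cite[Theorem 1.2]{PW}, in the form stated in \cite{PSW}; see Section 3.2. The structural condition (S) of that theorem was already removed by Hyt\"onen, van Neerven, Veraar and Weis \cite[Section 18.2]{HNVW}, whose result is the closest to ours. LeCrone and Simonett \cite{LS} have a version for continuous interpolation spaces. Matioc, Roberti and Walker \cite{MRW} work without maximal regularity, and Theewis and Veraar \cite{TV} add terms which are singular in time. Both papers also let $F$ take values in an intermediate space. We do not pursue those directions.

In all these results $A$ is Lipschitz on the space of initial values. Here it suffices that $A$ is Lipschitz for the norm of the smallest space $X_{\theta,1}$ of exponent $\theta$, while the data may lie in any $X_{\theta,p}$ with $p<\infty$, or in $X_\theta^\circ$. Thus $A(u_0)$ need not be defined, and $A(u(t))$ need not converge as $t\to0$. This matters because, as noted in \cite{PW}, it was the condition on $A$ which kept the applications in \cite{LPW} away from the critical weight. Furthermore, {\bf (A2)} covers the whole range $0\le\beta_j<1$, including superlinear growth in $|x|_1$, and {\bf (N)} needs no quasilinear structure. The classical fully nonlinear theory \cite[Chapter 8]{Lun} starts from data in $X_1$.

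Within this class of equations, nothing can be gained in the growth conditions, the space of data, or the uniformity of the dependence.

\begin{proposition}\label{sharp}
There are Hilbert spaces $X_0,X_1$ such that the following holds with $D=X_1$.
\begin{enumerate}
\item[(a)] Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Weaken either {\bf (A1)} by the factor $\omega(|x-y|_1/|x-y|_0)$, or {\bf (A2)}, with $m=1$ and any given $\beta_1$, by the factor $\omega(\Gamma(x,y))$. Then there are $A,F$ satisfying the modified conditions {\bf (A1)--(A3)} such that, for each $p\in[1,\infty)$ and all $u_1$ in a dense $G_\delta$-subset of $X_{\theta,p}$, there is no solution on any interval.
\item[(b)] There are $A,F$ satisfying {\bf (A1)--(A3)} such that each $x\in X_0\setminus X_\theta^\circ$ has a multiple which is not the initial value of any solution.
\item[(c)] There are $A,F$ satisfying {\bf (A1)--(A3)} such that, for $1<p<\infty$, the solution map into $C([0,T];X_{\theta,p})$ is not uniformly continuous on any ball about $0$ in $X_{\theta,p}$.
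\end{enumerate}
\end{proposition}

Our proofs use several known devices. Dilation in time as a source of regularity goes back to Angenent \cite{Ang}. The function $\psi$ below is a frequency envelope in the sense of Tao, and it is used as in \cite{ABITZ}. The uniqueness proof adapts Krylov's sharp function method \cite{Kry}, and the examples are modelled on the diagonal system in \cite[Section 2.2]{PSW}.

\section{Proof of the Main Theorem}
\subsection{Linear estimates}
Let $q\in(1,\infty)$ and $\nu\in(1/q,1]$. By Hardy's inequality,
$$\tn{w}_T=\big|t^{1-\nu}\big(|\dot w(t)|_0+\|w(t)\|_t\big)\big|_{L_q(0,T)}$$
is an equivalent norm on ${}_0\EE^q_\nu(0,T)$, uniformly in $T$. We rely on the following known result, see \cite[Section 17.2]{HNVW} and \cite{PS}. If a closed, densely defined operator $B$ in a Banach space has maximal $L_{p_0}$-regularity on $(0,1)$, then $-B$ generates an analytic semigroup and $B$ has maximal $L_{q,\nu}$-regularity on bounded intervals.

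\begin{lemma}\label{L1}
Given $M,q,\nu$, there is $M_1$ such that for all $B\in\MR(M,\tau)$ and $0<T\le\tau$ the map $\partial_t+B:{}_0\EE^q_\nu(0,T)\to L_{q,\nu}((0,T);X_0)$ is bijective, and
$$\tn{w}_T\le M_1|\dot w+Bw|_{L_{q,\nu}},\qquad |Be^{-TB}x|_0+|e^{-TB}x|_1\le M_1T^{-1}|x|_0.$$
\end{lemma}
\begin{proof}
Replace $B$ by $\tau B$, and the norm of $X_1$ by $|x|_0+\tau|x|_1$. The rescaled operator has norm at most $M$, and its maximal regularity constant on $(0,1)$ is at most $2M$. Testing with $w(t)=tx$ shows that its graph norm is equivalent to the new norm of $X_1$, uniformly in $B$ and $\tau$. So the direct sum of any sequence of rescaled operators is closed and densely defined in $\ell_{p_0}(X_0)$. By Fubini's theorem it has maximal $L_{p_0}$-regularity. The quoted result, applied to this sum, shows that the constants in question are bounded along every sequence. They are therefore bounded, and we scale back.
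\end{proof}

The next lemma concerns operators which vary slowly on a logarithmic time scale. They need not converge as $t\to0$.

\begin{lemma}\label{L2}
Given $M,q,\nu$, there are $\Lambda\ge2$ and $\eps_1,M_2>0$ with the following property. Let $\cA\in C((0,T];\cB(X_1,X_0))$, and suppose that for each $\tau\le\Lambda T$ there is $B_\tau\in\MR(M,\tau)$ with
$$|(\cA(t)-B_\tau)x|_0\le\eps_1\|x\|_t\quad\text{whenever } t\le T,\ t\le\tau\le\Lambda^2t.$$
Then $\partial_t+\cA:{}_0\EE^q_\nu(0,T)\to L_{q,\nu}((0,T);X_0)$ is bijective, and
$$\tn{w}_{T'}\le M_2|\dot w+\cA w|_{L_{q,\nu}((0,T');X_0)},\qquad T'\le T.$$
\end{lemma}
\begin{proof}
The hypothesis passes to smaller $T$, so we may take $T'=T$. For $k\ge0$ let $\tau_k=\Lambda^{1-k}T$, $I_k=(\Lambda^{-2}\tau_k,\tau_k)\cap(0,T)$ and
$$\chi_k(t)=1_{I_k}(t)\cos\big(\tfrac\pi2\log_\Lambda(\Lambda^kt/T)\big).$$
Then $\sum\chi_k^2=1$ on $(0,T)$, $|t\dot\chi_k|\le2/\log\Lambda$, and each point lies in at most two of the $I_k$. Let $S_k$ be the inverse of $\partial_t+B_{\tau_k}$ on $(0,\min\{\tau_k,T\})$, and set $Sf=\sum\chi_kS_k(\chi_kf)$. Then
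\begin{align*}
(\partial_t+\cA)Sf-f&=\sum_k\big(\chi_k(\cA-B_{\tau_k})+\dot\chi_k\big)S_k(\chi_kf),\\
S(\partial_t+\cA)w-w&=\sum_k\chi_kS_k\big(\chi_k(\cA-B_{\tau_k})w-\dot\chi_kw\big).
\end{align*}
Let $\log\Lambda\ge2$. Summing $q$-th powers, we find that $S$ has norm at most $CM_1$, and both error operators have norm at most $CM_1(\eps_1+1/\log\Lambda)$, with an absolute constant $C$. Choose $\eps_1$ and $\Lambda$ so that the last number is at most $1/2$.
\end{proof}

For a function $f$ we write $f_\lambda(t)=f(\lambda t)$, where always $\lambda\in[1/2,1]$.

\begin{lemma}\label{L3}
Let $f$ take values in a Banach space, and let $|f|_{L_q(0,t)}\le at^{1/q}$ and $|f_\lambda-f|_{L_q(0,t)}\le a(1-\lambda)t^{1/q}$ for all $\lambda$. Then $f$ has a continuous version on $(0,t]$, and $|f(t)|\le C_qa$.
\end{lemma}
\begin{proof}
The function $G(y)=f(te^{-y})$ satisfies $|G(\cdot+h)-G|_{L_q(0,R)}\le e^Rah$ for $0<h\le1/2$. Hence its means $G^h(y)=h^{-1}\int_y^{y+h}G$ satisfy $|G^{2h}-G^h|\le e^Rah^{1-1/q}$ on $[0,R-1]$. Sum over $h=2^{-k}$ and use $|G^1(0)|\le ea$.
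\end{proof}

\subsection{Existence}
Fix $q,\gamma$ with $1-\theta<\gamma<1/q<1$, and take $\Lambda,\eps_1,M_2$ from Lemma \ref{L2} with $\nu=1$. Let $\eps=\min\{1,\eps_1/2,1/(6M_2)\}$, and let $\delta\le\min\{r,1\}$ be as in {\bf (N)}. For $x\in X_{\theta,\infty}$ define
$$\psi(t,x)=\int_0^\infty\min\{1,(s/t)^\gamma\}K(s,x)\,\frac{ds}{s^2}.$$
This is a seminorm in $x$. It is nonincreasing in $t$, while $t^\gamma\psi(t,x)$ is nondecreasing, and $\psi(t,x)\ge K(t,x)/t$. For $\alpha\in[\theta,1)$ the kernel $s^{\alpha-1}\min\{1,s^\gamma\}$ lies in $L_1(ds/s)$. So Young's inequality and dominated convergence give, for $1\le p\le\infty$,
\begin{equation}\label{psi}
|t^{1-\alpha}\psi(t,x)|_{L_p(dt/t)}\le C_\alpha|x|_{\alpha,p},\qquad \psi(t,x)=o(t^{\theta-1})\ \text{ if }x\in X_\theta^\circ.
\end{equation}

In this subsection the constants $C,C_i,L_i$ depend only on $M,M_2,\theta,q,\gamma$. The number $\rho>0$ is chosen small in terms of these constants, $\Lambda$ and $\delta$. Take $T_0\le\delta/\Lambda^2$ with $K(t,u_0)\le\rho t^\theta/2$ for $t\le T_0$, and set $\eta=\rho T_0^\theta/2$. For $u_1\in\cU$ we then have $|u_1-u_0|_0\le\eta$, and $K(t,u_1)\le\rho t^\theta$ for $t\le T_0$. We abbreviate $Q_\tau=Q_\tau(u_1,\delta)$, which is a subset of $D$ for $\tau\le\delta$.

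\medskip\noindent
\emph{The reference function.} Choose $x_k\in X_1$ with $|u_1-x_k|_0+2^{-k}|x_k|_1\le2K(2^{-k},u_1)$, and $\zeta\in C_c^\infty(1/2,2)$ with $\sum_{k\in\mathbb Z}\zeta(2^kt)=1$. The function $u_*(t)=\sum_k\zeta(2^kt)x_k$ satisfies
\begin{equation}\label{ref}
|u_*(t)-u_1|_0+t|u_*(t)|_1+t^2\|\dot u_*(t)\|_t+t^2|\ddot u_*(t)|_0\le C_0K(t,u_1);
\end{equation}
for the $X_0$-norms use $u_*-u_1=\sum\zeta(2^kt)(x_k-u_1)$. As $\rho$ is small,
\begin{equation}\label{over}
u_*(t)\in Q_\tau\quad\text{for }t\le T_0,\ t\le\tau\le\Lambda^2t,
\end{equation}
and $u_*(T_0)\in Q_{T_0}(u_0,\delta)$. By {\bf (N)}, $|N|_0$ is bounded on the last cell by a number $n_0$, which is independent of $u_1$. Put $\phi(t)=n_0+\psi(t,u_1)$. On $Q_t$ the map $N$ has Lipschitz constant at most $M+1$ for $\|\cdot\|_t$. Hence
\begin{equation}\label{Nref}
|N(u_*(t))|_0\le n_0+(M+1)\int_t^{T_0}\|\dot u_*(s)\|_s\,ds\le C\phi(t).
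\end{equation}
Moreover $\psi(t,u_1)\le C\rho t^{\theta-1}+|u_1|_0/T_0$. So we can fix $T\le T_0$, independent of $u_1$, such that
\begin{equation}\label{phi}
\phi(t)\le C_1\rho t^{\theta-1},\qquad|\phi|_{L_q(0,t)}\le Ct^{1/q}\phi(t),\qquad t\le T.
\end{equation}
The second bound holds because $t^\gamma\phi$ is nondecreasing and $\gamma q<1$.

\medskip\noindent
\emph{The reference operators.} For $\tau\le\Lambda^2T_0$ let $B_\tau$ be the operator which {\bf (N)} assigns to $Q_\tau$. By \eqref{over} we may apply {\bf (N)} to $u_*(t)+hx$ and $u_*(t)$ with small $h>0$. This gives
$$|(B_\tau-B_{\tau'})x|_0\le2\eps\|x\|_t,\qquad\tau,\tau'\in[t,\Lambda^2t],\ t\le T_0.$$
Set $\cA(t)=B_{2t}$ at the points $t=2^{-k}T_0$, and interpolate linearly in between. Each $\cA(t)$ is a convex combination of two operators $B_\tau$ with $\tau\in[t,4t]$. Thus Lemma \ref{L2} applies to $\cA$, and
\begin{equation}\label{A}
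|\cA(t)x|_0\le M\|x\|_t,\qquad|(\cA(t)-\cA(\lambda t))x|_0\le C(1-\lambda)\|x\|_t.
\end{equation}
The remainder $R(t,x)=\cA(t)x-N(x)$ satisfies
\begin{equation}\label{R}
|R(t,x)-R(t,y)|_0\le3\eps\|x-y\|_t,\qquad x,y\in Q_t.
\end{equation}

\noindent
\emph{The fixed point.} Let $\Sigma$ be the set of all $w\in{}_0\EE^q(0,T)$ such that
$$\tn{w}_t\le L_1t^{1/q}\phi(t),\qquad\tn{w_\lambda-w}_t\le L_2(1-\lambda)t^{1/q}\phi(t)$$
for all $t\le T$ and all $\lambda$, with $L_1,L_2$ to be chosen. Since $\tn{w_\lambda}_t\le2\tn{w}_t$, this set is closed, and it contains $0$. For $w\in\Sigma$ we apply Lemma \ref{L3} to $w$ in $X_1$ and to $\dot w$ in $X_0$, noting that $(\dot w)_\lambda-\dot w=\partial_t(w_\lambda-w)+(1-\lambda)(\dot w)_\lambda$. It follows that $u=u_*+w$ belongs to $C^1((0,T];X_0)\cap C((0,T];X_1)$, and
\begin{equation}\label{env}
t^{-1}|u(t)-u_1|_0+g_u(t)\le C(1+L_1+L_2)\phi(t).
\end{equation}
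For small $\rho$, \eqref{phi} now gives
\begin{equation}\label{in}
u(t)\in Q_t(u_1,\delta/2),\qquad 0<t\le T,
\end{equation}
and therefore $u(\lambda t)\in Q_t$. So we can define $v=\Phi(w)\in{}_0\EE^q(0,T)$ by
$$\dot v+\cA v=f,\qquad f=\cA w-N(u)-\dot u_*=R(\cdot,u)-R(\cdot,u_*)-N(u_*)-\dot u_*.$$
Indeed, \eqref{ref}, \eqref{Nref} and \eqref{R} show that $|f(t)|_0\le3\eps\|w(t)\|_t+C\phi(t)$. As $3\eps M_2\le1/2$, we obtain
$$\tn{v}_t\le(L_1/2+C_2)t^{1/q}\phi(t),$$
and we choose $L_1=2C_2$. Next,
\begin{align*}
(\partial_t+\cA)(v_\lambda-v)&=f_\lambda-f-(1-\lambda)(\dot v)_\lambda+(\cA-\cA_\lambda)v_\lambda,\\
f_\lambda-f&=R(\cdot,u_\lambda)-R(\cdot,u)+(\cA_\lambda-\cA)w_\lambda\\
&\quad-\cA\big((u_*)_\lambda-u_*\big)-\big((\dot u_*)_\lambda-\dot u_*\big).
\end{align*}
By \eqref{ref}, the last line has norm at most $C(1-\lambda)\phi(t)$. Hence \eqref{A} and \eqref{R} yield
$$\tn{v_\lambda-v}_t\le\big(L_2/2+C_3(1+L_1)\big)(1-\lambda)t^{1/q}\phi(t),$$
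and we choose $L_2=2C_3(1+L_1)$. Neither choice depends on $\rho$. Now $\Phi$ maps $\Sigma$ into itself, and by \eqref{R} it has Lipschitz constant at most $1/2$ for $\tn{\cdot}_T$. Its fixed point gives a solution $u(\cdot,u_1)=u_*+w$. By \eqref{psi} and \eqref{env}, $g_u(t)=o(t^{\theta-1})$.

\subsection{Dependence on the initial value}
From now on constants may depend on $\cU$. Let $u_1\ne u_2$ be in $\cU$, and put $u^i=u(\cdot,u_i)$, $w=u^1-u^2$, $d=|u_1-u_2|_0$ and $s=(2d/\delta)^{1/\theta}$. We assume $d$ so small that $2s<T$. By \eqref{in}, $|w(t)|_0\le5d$ for $t\le2s$, and $u^1(t),u^2(t)\in Q_t(u_1,\delta)$ for $t\ge s$. Let $\chi$ be $0$ on $[0,s]$, $1$ on $[2s,T]$, and linear in between. We have $\dot w+\cA w=R(\cdot,u^1)-R(\cdot,u^2)$, where $\cA$ and $R$ belong to $u_1$. So Lemma \ref{L2} and \eqref{R} give
$$\tn{\chi w}_T\le\tfrac12\tn{\chi w}_T+5M_2\,d\,s^{1/q-1}.$$
The last term tends to $0$ with $d$, because $1-1/q<\theta$. Consequently, as $d\to0$, we have $w\to0$ in $C([0,T];X_0)$ and $g_w\to0$ in measure.

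By \eqref{psi} and \eqref{env}, $u^1\in\EE^p_\mu(0,T)$ if $u_1\in X_{\alpha,p}$ and $\mu=\alpha+1/p$. Moreover
$$g_w\le\min\{g_w,C(1+\psi(\cdot,u_1))\}+C\psi(\cdot,u_1-u_2).$$
If $u_2\to u_1$ in $X_{\alpha,p}$, both terms tend to $0$ in $L_{p,\mu}(0,T)$, the first by dominated convergence and the second by \eqref{psi}.

Furthermore,
$$K(\sigma,u(t,u_1))\le C\sigma(1+\psi(\sigma,u_1)),\qquad\sigma>0,\ 0\le t\le T.$$
This follows from \eqref{env} and the monotonicity of $\psi$ and $t\psi$, if we bound the left side by $\sigma|u(t)|_1$ for $\sigma\le t$, and by $K(\sigma,u_1)+|u(t)-u_1|_0$ for $\sigma>t$. Let $Z=X_{\alpha,p}$ or $Z=X^\circ_\theta$, and let $u_2\to u_1$ in $Z$ and $t'\to t$. Then $x=u^2(t')-u^1(t)$ satisfies $K(\sigma,x)\le|x|_0\to0$ and
$$K(\sigma,x)\le C\sigma\big(1+\psi(\sigma,u_1)+\psi(\sigma,u_1-u_2)\big).$$
Using the second bound and \eqref{psi} for small $\sigma$, and the first bound elsewhere, we get $x\to0$ in $Z$. This proves (a) and (b).

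\subsection{Uniqueness}
A solution in $\cS$ may a priori leave the cells on a small set of times, so the contraction argument does not apply to it. We estimate mean oscillations instead. Write
$$(f)_{J,s}=\Big(\frac1{|J|}\int_J|f|^s\Big)^{1/s},\qquad\osc_Ig=\inf_{c\in\RR}(g-c)_{I,1}.$$

\begin{lemma}\label{L4}
Let $s\in(1,\infty)$, $\kappa\ge2$, $I=(b-\ell,b)$, $J=(b-\kappa\ell,b)$, and $B\in\MR(M,\tau)$ with $\tau\ge|J|$. For $w\in\EE^s(J)$, $c\in X_0$ and $h=\dot w+Bw-c$ we have
$$\osc_Ig_w\le C\big(\kappa\,(h)_{J,s}+\kappa^{-1}(g_w)_{J,1}\big),\qquad C=C(M,s).$$
\end{lemma}
\begin{proof}
Let $w_1\in{}_0\EE^s(J)$ solve $\dot w_1+Bw_1=h$. By Lemma \ref{L1},
$$(g_{w_1})_{I,1}\le\kappa(g_{w_1})_{J,1}\le\kappa M_1(h)_{J,s}.$$
The function $w_2=w-w_1$ solves $\dot w_2+Bw_2=c$. So it is smooth in $J$ with values in $X_1$, and $\dot w_2(t)=e^{-(t-t')B}\dot w_2(t')$ for $t'<t$. Averaging over $t'$ in the first quarter of $J$, we obtain $|\ddot w_2|_0+|\dot w_2|_1\le C|J|^{-1}(g_{w_2})_{J,1}$ on $I$. Thus $\osc_Ig_{w_2}\le C\kappa^{-1}(g_{w_2})_{J,1}$. It remains to use $|g_w-g_{w_2}|\le g_{w_1}$.
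\end{proof}

Part (c) of the theorem is a consequence of the next result.

\begin{proposition}\label{uniq}
Assume {\bf (N)}. Let $u,v\in\cS(0,T)$ be solutions with the same initial value $a$. If $g_v$ is continuous on $(0,T]$ and $g_v(t)=o(t^{\theta-1})$, then $u=v$.
\end{proposition}
\begin{proof}
The assumptions persist if we restart at a time where $u$ and $v$ agree. So it suffices to treat small $T$. Choose $1<q_1<q_2<q$ with $u,v\in\EE^q(0,T)$. For a large number $\kappa$ set $\eps=\kappa^{-2}$, take $\delta$ from {\bf (N)}, and define $\sigma$ and $\rho$ by
$$\sigma^{1/q_1-1/q_2}=\eps,\qquad\rho=\eps\sigma\delta/(16\kappa^2).$$
Let $T\le\delta/\kappa^2$ be so small that
\begin{equation}\label{mor}
\int_J(g_u+g_v)\le\rho|J|^\theta\ \text{ for all intervals }J\subset(0,T),\qquad g_v(t)\le\rho t^{\theta-1}.
\end{equation}
Extend $w=u-v$ by zero to $(-\infty,T)$, and put $g=g_w$. For $I=(b-\ell,b)$ with $b\le T$ let $m$ be the supremum of $(g)_{J,q_2}$ over all intervals $J$ with $I\subset J\subset(-\infty,T)$. We claim that
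\begin{equation}\label{claim}
\osc_Ig\le C\kappa^{-(1-1/q_2)}m,
\end{equation}
where $C$ is independent of $\kappa$.

This is trivial if $b\le0$, and it follows from H\"older's inequality if $\ell\ge\kappa b>0$. Otherwise let $J=(b-\kappa\ell,b)$ and $\tau=\kappa^2b$, so that $|J|\le\tau\le\delta$. By \eqref{mor}, the set
$$E=\{t\in(0,b):\ g_u(t)+g_v(t)\ge\tfrac\delta2\tau^{\theta-1}\}$$
has measure at most $\sigma b/2$, and $u(t),v(t)\in D\cap Q_\tau(a,\delta)$ for almost all $t\in(0,b)\setminus E$.

\smallskip\noindent
\emph{Case 1: $|E\cap J|\le\sigma|J|$.} Let $B$ belong to the cell $Q_\tau(a,\delta)$, and put $h=\dot w+Bw$. On $J$ we have $|w|_0\le\int_{b-\tau}^bg\le\tau m$. Hence $|h|_0\le\eps(g+m)$ on $J\setminus E$ by {\bf (N)}, and $|h|_0\le M(g+m)$ on $J\cap E$. H\"older's inequality gives
$$(h)_{J,q_1}\le2m(\eps+M\sigma^{1/q_1-1/q_2})\le4M\eps m.$$
So $\osc_Ig\le Cm/\kappa$ by Lemma \ref{L4}.

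\smallskip\noindent
\emph{Case 2: $|E\cap J|>\sigma|J|$.} Then $|J|<b/2$, and therefore
$$g_v\le2\rho\kappa^2\tau^{\theta-1}=\eps\sigma\tfrac\delta8\tau^{\theta-1}\quad\text{on }J.$$
Thus $g\ge\frac\delta4\tau^{\theta-1}$ on $E\cap J$, and $m\ge\sigma\frac\delta4\tau^{\theta-1}$. It follows that $|g-g_u|\le g_v\le\eps m$ on $J$, so it is enough to estimate $\osc_Ig_u$.

By \eqref{mor}, the set $E'=\{t\in J:g_u(t)\ge\frac\delta2|J|^{\theta-1}\}$ has measure at most $\sigma|J|$, and $u(t)\in D\cap Q_{|J|}(u(b),\delta)$ for almost all $t\in J\setminus E'$. Let $B$ belong to this cell. Choose $t_0\in J$ at which the equation holds and
$$g_u(t_0)\le(g_u)_{J,1}\le\min\{2m,\rho|J|^{\theta-1}\}.$$
Then $t_0\notin E'$, and on $J$ we have
$$|\dot u-\dot u(t_0)|_0+\|u-u(t_0)\|_{|J|}\le g+5m.$$
So $h=\dot u-\dot u(t_0)+B(u-u(t_0))$ satisfies $|h|_0\le\eps(g+5m)$ on $J\setminus E'$, and $|h|_0\le M(g+5m)$ on $E'$. As before, $(h)_{J,q_1}\le12M\eps m$. Lemma \ref{L4}, applied to $u$, gives $\osc_Ig_u\le Cm/\kappa$. This proves \eqref{claim}.

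\smallskip
Extend $g$ to $\RR$ by even reflection at $T$. The mean oscillation over an interval containing $T$ is at most twice that over the longer of its two parts. Hence \eqref{claim} implies
$$g^\#\le C\kappa^{-(1-1/q_2)}\big(\mathcal M(g^{q_2})\big)^{1/q_2},$$
where $g^\#$ is the sharp function and $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $g\in L_q(\RR)$, the Fefferman--Stein inequality $|g|_{L_q}\le C|g^\#|_{L_q}$ holds \cite{FS}. As $\mathcal M$ is bounded in $L_{q/q_2}$, we obtain $|g|_{L_q}\le C\kappa^{-(1-1/q_2)}|g|_{L_q}$. For large $\kappa$ this forces $g=0$.
\end{proof}

\section{Quasilinear Equations and Optimality}
\subsection{Proof of Corollary \ref{cor}}
Let $\tau\le\delta\le1$, fix $z\in D\cap Q_\tau(a,\delta)$ and set $B=A(z)$. For $x,y\in D\cap Q_\tau(a,\delta)$ we have
$$\Gamma(x,y)\le3(\delta/\tau)^{1-\theta},\qquad[x-z]_\theta\le2\delta,\qquad[x-y]_\beta\le\tau^{1-\beta}\|x-y\|_\tau.$$
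So $B\in\MR(M,\tau)$ for small $\delta$, and
$$N(x)-N(y)-B(x-y)=(A(x)-A(z))(x-y)+(A(x)-A(y))y-(F(x)-F(y))$$
has norm at most $C(\delta+\sum_j\delta^{1-\beta_j})\|x-y\|_\tau$. This is {\bf (N)}.

Now assume {\bf (A4)}, and let $u^i=u(\cdot,u_i)$. By \eqref{psi} and \eqref{env}, the function $G=1+g_{u^1}+g_{u^2}$ stays bounded in $L_{p,\mu}(0,T)$. Moreover, given $\rho>0$, we have $G(t)\le\rho t^{\theta-1}$ if $T$ and $|u_i-u_0|_{\theta,p}$ are small. Take $\Lambda,\eps_1,M_2$ from Lemma \ref{L2} with $(q,\nu)=(p,\mu)$. For $t\le s\le\min\{\Lambda^2t,T\}$ we have $[u^1(s)-u^1(t)]_\theta\le C\Lambda\rho$. For small $\rho$ the lemma therefore applies to
$$\cA(t)=A(u^1(t)),\qquad B_\tau=A(u^1(\min\{\tau,T\})).$$
By {\bf (A4)}, the function $w=u^1-u^2-z\in{}_0\EE^p_\mu(0,T)$ satisfies
$$|\dot w+\cA w|_0\le\eps|w|_1+C_\eps G|w|_Y+Cg_z+C_\eps G|z|_Y,$$
and $G(t)|w(t)|_Y\le L\rho\|w(t)\|_t$. Choosing first $\eps$ and then $\rho$ small, we absorb the first two terms and obtain the estimate. If $Y=X_{\theta,p}$, take for $z$ the restriction of a function in $\EE^p_\mu(\RR_+)\hookrightarrow L_\infty(\RR_+;X_{\theta,p})$ with trace $u_1-u_2$ and norm at most $C|u_1-u_2|_{\theta,p}$.\qed

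\subsection{The hypotheses of Pr\"uss and Wilke}
In \cite{PW} one has $\theta=\mu-1/p$ and $F=F_1+F_2$. The pair $(A,F_1)$ is Lipschitz near $u_0$ in $X_{\theta,p}$, the operator $A(u_0)$ has maximal $L_p$-regularity, and near $u_0$
$$|F_2(x)-F_2(y)|_0\le C\sum_j(1+|x|_{X_\beta}^{\rho_j}+|y|_{X_\beta}^{\rho_j})|x-y|_{X_{\beta_j}}.$$
Here $\theta<\beta<1$, $\theta\le\beta_j\le\beta$ and $\rho_j(\beta-\theta)\le1-\beta_j$. Of the complex interpolation spaces $X_\beta$ we only use that they contain $X_{\beta,1}$.

Let $D$ be the intersection of $X_1$ with a small open ball about $u_0$ in $X_{\theta,p}$. A Neumann series gives {\bf (A3)}. Conditions {\bf (A1)} and {\bf (A2)} follow from $|x|_{\alpha,1}\le C[x]_\alpha$ and
$$|x|_{\alpha,1}\le C|x|_{\theta,p}^{(1-\alpha)/(1-\theta)}|x|_1^{(\alpha-\theta)/(1-\theta)},\qquad\theta<\alpha<1.$$
Young's inequality then yields {\bf (A4)} with $Y=X_{\theta,p}$. For this last step, $X_{\beta_j}$ has to be read as $X_{\theta,p}$ when $\beta_j=\theta$, as stipulated in \cite{PSW}.

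If $x\in Q_\tau(u_1,r)$ and $\tau\le r$, then $K(s,x-u_1)\le\min\{r\tau^\theta,\,sr\tau^{\theta-1}+K(s,u_1)\}$. Hence
$$|x-u_1|_{\theta,p}\le Cr+|u_1-u_0|_{\theta,p}+|s^{-\theta}K(s,u_0)|_{L_p((0,r),ds/s)}.$$
So for small $r$ the set $D_r$ contains a neighbourhood of $u_0$ in $X_{\theta,p}$. Finally, a solution in the sense of \cite{PW} is continuous in $X_{\theta,p}$. It therefore remains in the ball a little beyond any time up to which it agrees with ours, and by (c) the two coincide.

\subsection{Proof of Proposition \ref{sharp}}
Let $X_0=\ell_2(\mathbb N;\RR^2)$, $(Bx)_k=2^kx_k$, and $X_1={\sf D}(B)$ with $|x|_1=|Bx|_0$. The norm $|x|_{\theta,p}$ is equivalent to the $\ell_p$-norm of $(2^{k\theta}x_k)$, and $x\in X^\circ_\theta$ if and only if this sequence tends to $0$.

Choose a Lipschitz function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $z\in\RR^2$ and $e=z/|z|$ define the matrix $P(z)$ by
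$$P(z)\xi=-2\chi(|z|)\,\big(\xi\cdot(e+e^\perp)\big)\,(e-e^\perp).$$
Then $P$ is bounded, the maps $P$ and $z\mapsto P(z)z$ are globally Lipschitz, $P(z)^2=0$, and $P(z)z\cdot z=-2|z|^2$ for $|z|\ge2$. Let $R_k=2^{k(1-\theta)/2}$. Given numbers $c_k\in[1,R_k]$, set
$$(\mathsf P(x)y)_k=P(c_k2^{k\theta}x_k)y_k,\qquad A(x)=B+B\mathsf P(x),\qquad F=0.$$
With $S=(\partial_t+B)^{-1}$, the inverse of $\partial_t+A(x)$ is $S-SB\mathsf P(x)S$, because $\mathsf P(x)$ commutes with $B$ and has square zero. Thus {\bf (A3)} holds.

For any solution, $\partial_t|u_k|=2^k|u_k|$ as long as $c_k2^{k\theta}|u_k|>2$. If this inequality holds at $t=0$, then $|u_k(t)|\ge2^{-k}\exp(2^kt)$ for all $t$. Consequently there is no solution with initial value $x$ if
\begin{equation}\label{bad}
\limsup_{k\to\infty}c_k2^{k\theta}|x_k|>2.
\end{equation}
For $x\ne y$ and $R=|x-y|_1/|x-y|_0$ we have
\begin{equation}\label{lip}
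|A(x)-A(y)|\le C[x-y]_\theta\,\sup_kc_k\min\{(2^k/R)^\theta,(R/2^k)^{1-\theta}\}.
\end{equation}
The choice $c_k=1$ proves (b).

For (a) take $c_k=\min\{\omega(R_k)^{1-\theta},R_k\}$. Since $c_k\to\infty$, the Banach--Steinhaus theorem shows that \eqref{bad} holds on a dense $G_\delta$-subset of $X_{\theta,p}$. The $k$-th term of the supremum in \eqref{lip} is at most $\omega(R)$ if $R\ge R_k$, and at most $1$ otherwise. So the weakened form of {\bf (A1)} holds.

The same equation can be written with the constant operator $B$ and $F(x)=-B\mathsf P(x)x$. If $F(x)_k\neq0$, then $R_k^2\le c_k|x|_1$. This implies first $R_k\le|x|_1$, and then $2^k\le\omega(|x|_1)|x|_1^{1/(1-\theta)}$. As $|F(x)_k-F(y)_k|\le C2^k|x_k-y_k|$, we obtain with $\Gamma=\Gamma(x,y)$
$$|F(x)-F(y)|_0\le C\big(\omega(\Gamma)\Gamma^{1/(1-\theta)}\big)^{1-\beta_1}|B^{\beta_1}(x-y)|_0.$$
This gives the weakened form of {\bf (A2)}, since $|B^\beta x|_0\le[x]_\beta$.

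For (c) write $x=(y,z)$ with scalar sequences $y,z$, and set
$$\ell(y)=\sum_{k\ge1}2^{k\theta}y_k,\qquad A(x)=\operatorname{diag}\big(B,(2+\sin\ell(y))B\big),\qquad F=0.$$
Conditions {\bf (A1)--(A3)} hold because $|\ell(y)|\le C[y]_\theta$. Let $y^n_k=\frac{\pi}{2n}2^{-k\theta}$ for $k\le n$, and $y^n_k=0$ otherwise. Let $z^n=\eps4^{-n\theta}e_{2n}$, where $e_k$ are the unit vectors and $\eps>0$ is arbitrarily small. The distance of $(0,z^n)$ and $(y^n,z^n)$ in $X_{\theta,p}$ is $O(n^{1/p-1})$. On the other hand, $\ell(e^{-tB}y^n)\to\pi/2$ uniformly for $t\le4^{-n}$. So at time $4^{-n}$ the second components of the two solutions are $e^{-2}z^n$ and $e^{-3+o(1)}z^n$, and their distance does not tend to $0$.\qed

\section{Application to Reaction-Diffusion Systems}
On a bounded $C^3$-domain $\Omega\subset\RR^n$ we consider
\begin{equation}\label{RD}
\begin{aligned}
\partial_tu-a(u)\Delta u&=f(u)+b(u)(\nabla u,\nabla u)&&\text{in }\Omega,\\
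\partial_\nu u&=0&&\text{on }\partial\Omega,\\
u(0)&=u_0&&\text{in }\Omega.
\end{aligned}
\end{equation}
The unknown takes values in an open set $U\subset\RR^d$, on which $a,b,f$ are locally Lipschitz. Each $b(\xi)$ is bilinear, and the eigenvalues of the matrix $a(\xi)$ have positive real parts. Let $\max\{1,n/2\}<q<\infty$ and
$$X_0=L_q(\Omega)^d,\qquad X_1=\{x\in H^2_q(\Omega)^d:\partial_\nu x=0\},\qquad\theta=n/2q.$$
To verify the hypothesis of \cite{LPW,PW} on $A(x)=-a(x)\Delta$, one needs the trace space to embed into $L_\infty$, that is, $\mu-1/p>\theta$. We treat the case of equality. Then $X_{\theta,p}=B^{n/q}_{qp}(\Omega)^d$ if $q>n-1$, while for $q\le n-1$ it is the subspace given by the usual Neumann compatibility condition.

Fix a compact set $K_0\subset U$ and a compact neighbourhood $K_1\subset U$ of it, and let $D=\{x\in X_1:x(\overline\Omega)\subset K_1\}$. The inequalities of Gagliardo--Nirenberg and Morrey give
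\begin{equation}\label{GN}
|x|_\infty\le C[x]_\theta,\qquad|x|_{C^{1-\theta}}\le C|x|_{H^1_{2q}}\le C|x|_\infty^{1/2}|x|_1^{1/2}.
\end{equation}
Let $F$ denote the right side of \eqref{RD}. For $x,y\in D$, $w=x-y$ and $\Gamma=\Gamma(x,y)$ it follows that
$$|A(x)-A(y)|\le C|w|_\infty,\qquad|F(x)-F(y)|_0\le C\Gamma|w|_\infty+C(\Gamma|w|_\infty|w|_1)^{1/2}.$$
This yields {\bf (A1)}, {\bf (A2)} with $\beta_1=\theta$ and $\beta_2=(1+\theta)/2$, and {\bf (A4)} with $Y=L_\infty$.

We check {\bf (A3)} with $p_0=q$. For $\operatorname{Re}\lambda>0$ the Neumann operator $-\lambda\Delta$ has maximal $L_q$-regularity on $(0,1)$, see \cite{DHP}. By triangularization and compactness, the same holds for $-a_0\Delta$, uniformly for the constant matrices $a_0=1-s+sa(\xi)$ with $s\in[0,1]$, $\xi\in K_1$.

For small $h$ there is a partition of unity $(\zeta_i)$ on $\overline\Omega$ with bounded overlap, supports of diameter at most $Ch$, $|\nabla^j\zeta_i|\le Ch^{-j}$ for $j\le2$, and $\partial_\nu\zeta_i=0$. To obtain it, compose a standard partition of mesh $h$ with the map $y\mapsto y-\chi(\mathsf d(y)/h)\,\mathsf d(y)\nabla\mathsf d(y)$. Here $\mathsf d$ is the distance to $\partial\Omega$, and $\chi$ is a cut-off function equal to $1$ near $0$.

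Let $x\in D$ and $\tau^{1-\theta}(1+|x|_1)\le c$, and put $h=R\sqrt\tau$ with $R\ge1$. By \eqref{GN}, the coefficient $a_s=1-s+sa(x)$ varies by at most $CR^{1-\theta}c^{1/2}$ on each support. For $w\in{}_0\EE^q(0,\tau)$, the space-time $L_q$-norms of $w$ and $\nabla w$ are at most $\tau|w|_{\EE^q}$ and $C\sqrt\tau|w|_{\EE^q}$. We apply the constant coefficient estimate to each $\zeta_iw$ and sum $q$-th powers, which gives
$$|w|_{\EE^q}\le C|\dot w-a_s\Delta w|_{L_q}+C\big(R^{1-\theta}c^{1/2}+R^{-1}\big)|w|_{\EE^q}.$$
Choose $R$ large and then $c$ small. The method of continuity in $s$ now proves {\bf (A3)}.

Finally, let $u_1\in X^\circ_\theta$ take values in $K_0$, and let $x\in Q_\tau(u_1,r)$ with $\tau\le r\le1$. For $y\in\overline\Omega$, the mean of $|x-u_1|$ over $\Omega\cap B(y,\sqrt\tau)$ is at most $Cr$. Together with \eqref{GN} this shows that
$$\operatorname{dist}(x(y),K_0)\le Cr+C(r|x|_\infty)^{1/2}.$$
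This inequality first bounds $|x|_\infty$ uniformly, and then gives $x\in D$ if $r$ is small. So all such $u_1$ lie in one set $D_r$, and Corollary \ref{cor} applies. Since Proposition \ref{uniq} may be used with any larger set $K_1$, we have proved the following.

\begin{theorem}
Let $p,q\in(1,\infty)$ with $2/p+n/q\le2$, and let $\mu=1/p+n/2q$. Suppose that $u_0\in X_{n/2q,p}$ takes values in a compact set $K_0\subset U$. Then for some $T>0$ problem \eqref{RD} has a unique solution
$$u\in H^1_{p,\mu}((0,T);L_q(\Omega)^d)\cap L_{p,\mu}((0,T);H^2_q(\Omega)^d)$$
whose essential range is a compact subset of $U$. It also belongs to
$$C([0,T];B^{n/q}_{qp}(\Omega)^d)\cap C((0,T];H^2_q(\Omega)^d).$$
For $K_0$-valued data near $u_0$, the solution depends continuously on the data in $X_{n/2q,p}$, and Lipschitz continuously on the data in $X_{n/2q,p}\cap L_\infty$.
\end{theorem}

\begin{remark}\mbox{}
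\begin{enumerate}
\item The initial value may be large and discontinuous. For $n=p=q=2$ we obtain data in $H^1_2\cap L_\infty$ and uniqueness in the unweighted class $\mu=1$. This is the energy setting in which Struwe \cite{Str} studied the harmonic map flow.
\item For particular classes of equations on $\RR^n$ or the torus, critical data have been treated by other methods; see Koch and Lamm \cite{KL}, Gallagher and Moussa \cite{GM}, and Auscher and Bechtel \cite{AB}. Chen, Hu and Nguyen \cite[Section 4]{CHN} observed that continuity of the data can be replaced by a Besov condition when the coefficients are bounded and nondegenerate. Theorem \ref{main} establishes such a principle for arbitrary Banach spaces $X_1\hookrightarrow X_0$.
\end{enumerate}
\end{remark}

\end{document}
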